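\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\EE}{\mbox{\bf E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{{\cal F}}
\newcommand{\M}{{\cal M}}
\newcommand{\Rev}{{\cal R}}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}
\def\eps{\varepsilon}
\def\til{\widetilde}
\def\ha{\widehat}
\def\sem{\setminus}
\def\lin{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\crad}{crad}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Time Reversal of Chordal SLE\\ with a General Force Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\kappa>0$ we construct chordal SLE$_\kappa(\rho)$ when $\rho$ is any finite signed measure on the boundary whose partial sums stay above $\max\{-2,\kappa/2-4\}$ by a positive margin. We determine the law of its time reversal, including the normalizing constant.
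\end{abstract}

\section{Introduction}
Chordal SLE$_\kappa$ (\cite{S}) grows from one boundary point of a domain toward another, so its definition treats the two points differently. Rohde and Schramm (\cite{RS}) conjectured that for $\kappa\le 8$ the law of the curve does not depend on the direction. Zhan (\cite{Z08}) proved this for $\kappa\le4$, Miller and Sheffield (\cite{IG3}) proved it for $4<\kappa<8$, and the case $\kappa=8$ follows from \cite{LSW}. For $\kappa>8$ the reversal is an SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ curve (\cite{IG4}).

The same question has been studied for SLE$_\kappa(\rho)$. Force points next to the starting point are treated in \cite{Z10,Dub,IG2,IG3}. Force points at other places destroy the symmetry. Zhan (\cite{Z22}) found the reversal when they all lie on one side. The most general result so far is due to Yu (\cite{Yu}). It covers $\kappa\le8$ and finitely many force points on both sides, provided that the curve does not fill the boundary. The reversal is then an SLE$_\kappa(\rho)$ weighted by conformal derivatives and divided by a normalizing constant. Yu points out that the reversal is not known for $\kappa>8$ when there are force points away from the origin. For $\kappa=4$, where the weight is trivial, Powell and Wu (\cite{PW}) constructed and reversed SLE$_4(\rho)$ for a measure $\rho$, and left its uniqueness in law open (\cite[Remark 1.7]{PW}).

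This paper goes beyond these results in three ways.
\begin{itemize}
\item The force points may form any finite signed measure. We prove existence, uniqueness in law, continuity of the trace, and the reversal formula.
\item All $\kappa>0$ are allowed. For $\kappa>8$ the formula holds for the set visited by the curve, and we identify the order in which the reversal visits this set.
\item The normalizing constant is computed. It depends only on the weights seen at the two ends of the curve. It was known for one-sided weights (\cite{Z22}), and the case of three force points is studied in \cite{ASY}.
\end{itemize}
We do not treat interior force points or weights at or below the threshold $\max\{-2,\kappa/2-4\}$.

Here is the main idea. We write the equation for the driving function so that it involves only the current positions of the force points. These positions are Lipschitz functionals of the driving function. A contraction argument, like those used for perturbed Brownian motion (\cite{CPY,CD}), then gives pathwise uniqueness after any positive time. The argument may break down at time $0$, when force points touch the curve from both sides. There we use Yu's formula. It makes all solutions equivalent to one measure, and this forces a zero-one law.

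As in \cite{PW}, the trace is obtained as a limit by the criterion of Kemppainen and Smirnov (\cite{KS}). We verify the criterion with a supermartingale that works for all force measures at once. For $\kappa\ge8$ the criterion is not available, and we pass to the two outer boundaries, as was done for $\kappa\le 8$ in \cite{IG3,Yu}. To compute the constant, we spread the force measure over many scales. Jensen's inequality then becomes sharp, and a formula of Ang, Holden and Sun (\cite{AHS}) gives the value.

Section \ref{prelim} contains the definitions and the main theorems. Section \ref{force} studies the equation, and Section \ref{bdry} proves a boundary estimate and tightness. Section \ref{small} treats $\kappa<8$ up to the value of the constant, which is found in Section \ref{const}. Section \ref{large} treats $\kappa\ge8$.

\section{Chordal SLE with a Force Measure}\label{prelim}
Let $\HH$ be the upper half plane. For a continuous $W$ with $W_0=0$, let $g_t$ and $K_t$ be the maps and hulls given by
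$$\pa_tg_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z.$$
A continuous curve $\eta$ is the trace if $\HH\sem K_t$ is the unbounded component of $\HH\sem\eta([0,t])$ for all $t$. Curves from $0$ to $\infty$ are taken modulo increasing reparametrization, with the uniform distance in the spherical metric. We also write $\eta$ for the set visited by the curve.

Let $\R_*$ be the disjoint union of $(-\infty,0^-]$ and $[0^+,\infty)$. Let $r_t$ be the rightmost point of $(\lin{K_t}\cap\R)\cup\{0\}$. Put $V_t(x)=g_t(x)$ for $x>r_t$, and $V_t(x)=\lim_{y\downarrow r_t}g_t(y)$ for $0^+\le x\le r_t$. Define $V_t(x)$ symmetrically for $x\le0^-$. Write
$$V^\pm_t=V_t(0^\pm),\qquad X^+_t=V^+_t-W_t,\qquad X^-_t=W_t-V^-_t.$$
The following facts are standard (cf.\ \cite{Law,Z22}).
\begin{itemize}
\item[(V1)] $V_t^-\le0\le V_t^+$, $X^\pm_t\ge0$, and $X^+_t+X^-_t>0$ for $t>0$. On each half line, $x\mapsto V_t(x)$ is non-decreasing and $1$-Lipschitz. Also $V_t(x)-x\to0$ as $|x|\to\infty$.
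\item[(V2)] $t\mapsto V_t(x)$ is continuous and monotone. It solves the Loewner equation whenever $V_t(x)\ne W_t$.
\item[(V3)] For fixed $s$, $V_{s+t}(x)-W_s$ is the function of the same kind that belongs to the driving function $W_{s+t}-W_s$ and the point $V_s(x)-W_s\in\R_*$.
\end{itemize}

A {\it force measure} is a finite signed Borel measure $\rho$ on $\R_*$. Its {\it weight function} is
$$F(x)=\rho([0^+,x])\quad(x\ge0^+),\qquad F(x)=\rho([x,0^-])\quad(x\le0^-).$$
We call $F(0^\pm)$ and $F(\pm\infty)$ the {\it end values}. We say $\rho$ is {\it admissible} if
$$\inf F>m_\kappa:=\max\{-2,\kappa/2-4\}.$$
The driving function of SLE$_\kappa(\rho)$ is a continuous solution of
\begin{equation}\label{eq}
W_t=\sqrt\kappa B_t-\frac12\int_{\R_*}(V_t(x)-x)\,\rho(dx),
\end{equation}
where $B$ is a Brownian motion in a filtration to which $W$ is adapted. Lemma \ref{sde} shows that this is equivalent to the usual system of stochastic differential equations.

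For $m>m_\kappa$ and $M<\infty$, let $\M(m,M)$ be the set of $\rho$ with $F\ge m$ and $|\rho|(\R_*)\le M$. In this set, $\rho_n\to\rho$ means convergence against continuous functions on $\R_*$ that vanish at $\pm\infty$. Equivalently, $F_n\to F$ in $L^1_{\rm loc}$. Fix non-decreasing maps $\pi_n:\R_*\to\R_*$ with finite range that fix $0^\pm$, preserve $(0,\infty)$ and $(-\infty,0)$, and converge pointwise to the identity. If $\rho\in\M(m,M)$, then its image $\pi_n\rho$ lies in $\M(m,M)$, has the same end values, and converges to $\rho$.

Let $J(z)=1/\bar z$, and let $\Rev\eta$ be the time reversal of $J\circ\eta$. Let $\ha\rho$ be the force measure whose weight function is $F(1/x)$ almost everywhere. Away from $0^\pm$ we have $\ha\rho=-J_*\rho$. The map $\rho\mapsto\ha\rho$ is continuous from $\M(m,M)$ to $\M(m,2M)$. Write $P_\rho$ for the law of the SLE$_\kappa(\rho)$ trace, and $Q_\rho$ for the image of $P_{\ha\rho}$ under $\Rev$. So $Q_\rho$ is the law of the curve that grows from $\infty$ to $0$ with the same weight function $F$, traversed backwards.

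For a curve $\eta$ from $0$ to $\infty$ and $x\in\R\sem\eta$, let $\crad(x;\eta)$ be the conformal radius at $x$ of the complement in $\C$ of $\eta$ and its mirror image in $\R$. Put
$$D(x;\eta)=\frac{4|x|}{\crad(x;\eta)}.$$
Suppose $x>0$ lies in the component $(a,a')$ of $\R\sem\eta$. Let $\psi$ map the adjacent component of $\HH\sem\eta$ onto $\HH$, with $\psi(a)=0$ and $\psi(a')=\infty$. Then $D(x;\eta)=x\psi'(x)/\psi(x)$. We have $D(1/x;\Rev\eta)=D(x;\eta)$. By monotonicity of the conformal radius and Koebe's theorem,
\begin{equation}\label{koebe}
1\le D(x;\eta)\le 4|x|/\dist(x,\eta).
\end{equation}
By the Carath\'eodory kernel theorem, $D$ is continuous at every $(x,\eta)$ with $x\notin\eta$. Define
$$c=\frac{\kappa-4}{2\kappa},\qquad \Lambda_\rho(\eta)=c\int_{\R\sem\{0\}}\log D(x;\eta)\,\rho(dx).$$
Then $\Lambda_\rho(\Rev\eta)=-\Lambda_{\ha\rho}(\eta)$.

\begin{Proposition}\label{finite}
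Let $\rho$ be admissible and finitely supported.

(a) The SLE$_\kappa(\rho)$ process is defined for all time, and has a trace from $0$ to $\infty$.

(b) If $\kappa\le8$, then $Q_\rho=Z(\rho)^{-1}e^{\Lambda_\rho}P_\rho$ for some $Z(\rho)\in(0,\infty)$.
\end{Proposition}
{\bf Proof.} Part (a) is Theorems 1.3 and 2.2 of \cite{IG1}. Part (b) is Theorem 1.2 of \cite{Yu}, composed with the reflection $z\mapsto-\bar z$. $\Box$

\vskip3mm
Let $\Gamma_b$ be the double gamma function, normalized as in \cite{AHS}. It satisfies $\Gamma_b=\Gamma_{1/b}$. With $b=\sqrt\kappa/2$ and $u,v>m_\kappa$, put
$$h_\kappa(u)=\frac{\Gamma_b\big(\frac{u+2}{\sqrt\kappa}\big)}{\Gamma_b\big(\frac{u+4}{\sqrt\kappa}-b\big)},\qquad G_\kappa(u,v)=\frac{h_\kappa(u)h_\kappa(v)}{h_\kappa(u+v+2)}.$$

\begin{Proposition}\label{ahs}
If $\rho=u\delta_{0^-}+v\delta_{0^+}$ is admissible, then under $P_\rho$,
$$c\,\EE[\log D(-1;\eta)]=\pa_u\log G_\kappa(u,v),\qquad c\,\EE[\log D(1;\eta)]=\pa_v\log G_\kappa(u,v).$$
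\end{Proposition}
{\bf Proof.} Theorem 1.1 of \cite{AHS} says that $\EE[D(1;\eta)^{\delta(\delta+c\sqrt\kappa)}]=A(\delta)/A(0)$ for small $|\delta|$, where
$$A(\delta)=\frac{\Gamma_b\big(\frac{v+2}{\sqrt\kappa}+\delta\big)\,\Gamma_b\big(\frac{v+4}{\sqrt\kappa}-b-\delta\big)}{\Gamma_b\big(\frac{u+v+4}{\sqrt\kappa}+\delta\big)\,\Gamma_b\big(\frac{u+v+6}{\sqrt\kappa}-b-\delta\big)}.$$
Differentiating at $\delta=0$ gives the second formula. The first follows by symmetry. $\Box$

\vskip3mm
We can now state the main theorems.

\begin{Theorem}\label{exist}
Let $\kappa>0$ and let $\rho$ be admissible. Then (\ref{eq}) has a solution, which is unique in law. Almost surely it has a trace from $0$ to $\infty$, and the trace is simple if $\kappa\le4$. The law $P_\rho$ of the trace is continuous in $\rho$ on each $\M(m,M)$.
\end{Theorem}

\begin{Theorem}\label{main}
Let $\kappa>0$ and let $\rho$ be admissible.

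(i) If $\kappa\le8$, then as laws of curves,
\begin{equation}\label{formula}
\frac{dQ_\rho}{dP_\rho}(\eta)=\frac{G_\kappa(F(0^-),F(0^+))}{G_\kappa(F(-\infty),F(+\infty))}\exp\Big(\frac{\kappa-4}{2\kappa}\int_{\R\sem\{0\}}\log D(x;\eta)\,\rho(dx)\Big).
\end{equation}

(ii) If $\kappa>8$, then (\ref{formula}) holds for the laws of the set visited by $\eta$. This set is the closure of a Jordan domain $\Omega$. Given $\Omega$, the curve is an SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ in $\Omega$ from $0$ to $\infty$ under $P_\rho$, and an ordinary SLE$_\kappa$ in $\Omega$ from $0$ to $\infty$ under $Q_\rho$.
\end{Theorem}

\no{\bf Remark.} The case $\rho=0$, $\kappa\le4$ is the theorem of \cite{Z08}. By (ii), the identity for curves in (i) fails for every admissible $\rho$ when $\kappa>8$. The threshold $m_\kappa$ is the natural one. At weight $-2$ the process reaches its continuation threshold. On an interval with constant weight in $(-2,\kappa/2-4]$, the curve fills the boundary and $D$ is infinite.

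\section{Force Point Processes}\label{force}
Each statement about the right half line has a mirror image for the left half line, which we use without comment.

\begin{Lemma}\label{comp}
Let $x\ge0^+$, and let $W,\til W$ be continuous driving functions.

(a) As measures, $dV_t(x)\ge 2\,dt/(V_t(x)-W_t)$. In particular $\int_0^tds/X^+_s<\infty$.

(b) $V(x)-\til V(x)$ is non-increasing on any interval where $V(x)-W>\til V(x)-\til W$. Hence $|V_t(x)-\til V_t(x)|\le\sup_{[0,t]}|W-\til W|$.
\end{Lemma}
{\bf Proof.} (a) Suppose $W$ oscillates by less than $\delta$ on $[s,t]$. Let $y$ solve the Loewner equation on $[s,t]$ with $y_s=V_s(x)+\delta$. It increases, so it stays above $W$. By (V1) and (V3), $V_r(x)\le y_r\le V_r(x)+\delta$ on $[s,t]$. Thus
$$V_t(x)-V_s(x)\ge y_t-y_s\ge\int_s^t\frac{2\,dr}{V_r(x)-W_r+\delta}.$$
Sum over small intervals and let $\delta\to0$.

(b) On such an interval $V(x)>W$, so by (V2) and (a), $dV(x)=2\,dt/(V(x)-W)\le d\til V(x)$. In particular $V(x)-\til V(x)$ cannot increase while it exceeds $\sup|W-\til W|$. $\Box$

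\begin{Lemma}\label{sde}
Suppose $\inf F>-2$ and $W$ solves (\ref{eq}). Then almost surely, for all $x$,
\begin{equation}\label{system}
dV_t(x)=\frac{2\,dt}{V_t(x)-W_t},\qquad dW_t=\sqrt\kappa\,dB_t+b_t\,dt,\qquad b_t=\int\frac{\rho(dx)}{W_t-V_t(x)}.
\end{equation}
Moreover
\begin{equation}\label{drift}
b_t=-f^+_t/X^+_t+f^-_t/X^-_t,
\end{equation}
where $f^+_t$ and $f^-_t$ are averages of the values of $F$ on the right and left half lines.
\end{Lemma}
{\bf Proof.} By (\ref{eq}), $X^+$ is a nonnegative semimartingale with quadratic variation $\kappa t$. Let $\ell^a_t$ be its local time, which is right-continuous in $a$. By Lemma \ref{comp}(a) and the occupation formula, $\int_0^\infty\ell^a_t\,da/a<\infty$. So $\ell^0_t=0$, and Tanaka's formula (\cite{RY}) gives $\int 1_{\{X^+=0\}}dX^+=0$.

The set $\{X^+=0\}$ has Lebesgue measure zero. On this set, $dV_t(x)=dV^+_t$ if $0^+\le x\le r_t$, and $dV_t(x)$ has no mass for other $x$, by (V2). So (\ref{eq}) gives
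$$\int1_{\{X^+_t=0\}}\big(1+F(r_t)/2\big)\,dV^+_t=0.$$
Since $F>-2$, the measure $dV^+$ does not charge $\{X^+=0\}$. This proves the first equation in (\ref{system}), and the second follows from (\ref{eq}). Finally, (\ref{drift}) follows from
$$\int_{x\ge0^+}\frac{\rho(dx)}{V_t(x)-W_t}=\int_{V^+_t}^\infty\frac{\rho\{x\ge0^+:V_t(x)\le v\}}{(v-W_t)^2}\,dv.\quad\Box$$

\vskip2mm
Conversely, suppose some processes satisfy (\ref{system}), with each force point staying on its own side of $W$. By the argument for Lemma \ref{comp}(b), the force points coincide with the $V_t(x)$. So $W$ solves (\ref{eq}). This applies to the processes of Proposition \ref{finite} and of \cite{PW}.

Let $\rho_t$ be the image of $\rho$ under $x\mapsto V_t(x)-W_t$, with sides preserved. Its weight function takes only the value $0$ and values of $F$. By (V3), given the past up to a finite stopping time $\tau$, the process $W_{\tau+t}-W_\tau$ solves (\ref{eq}) for $\rho_\tau$.

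\begin{Lemma}\label{path}
Suppose $\inf F>-2$, and $u=F(0^-)$ and $v=F(0^+)$ satisfy
\begin{equation}\label{uv}
|uv|<(u+2)(v+2).
\end{equation}
Then for each continuous path $B$, at most one continuous $W$ satisfies (\ref{eq}). In particular there is at most one solution law.
\end{Lemma}
{\bf Proof.} For $t>0$, (V1) shows that $\rho_t$ has no atom at one of $0^\pm$, so $\rho_t$ satisfies (\ref{uv}). By (V3), it is therefore enough to show that two solutions $W,\til W$ agree on some interval $[0,h]$. Let $\Delta$ and $\Delta^\pm$ be the suprema over $[0,h]$ of $|W-\til W|$ and $|V^\pm-\til V^\pm|$. Put
$$S=W+\frac u2V^-+\frac v2V^+=\sqrt\kappa B-\frac12\int_{\R\sem\{0\}}(V(x)-x)\,\rho(dx).$$
Given $\delta>0$, take $h$ so small that for both solutions $|V_t(x)-W_t|\ge\delta/2$ when $|x|>\delta$ and $t\le h$. For such $x$, (V2) and Lemma \ref{comp}(b) give $|V_t(x)-\til V_t(x)|\le16h\Delta/\delta^2$. For the other $x$ we use the bound $\Delta$. So on $[0,h]$,
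$$|S-\til S|\le\eps:=\Big(\frac12|\rho|\{0<|x|\le\delta\}+\frac{8h}{\delta^2}|\rho|(\R_*)\Big)\Delta.$$
Now $X^+=(1+\frac v2)V^++\frac u2V^--S$. So $X^+>\til X^+$ whenever $(v+2)(V^+-\til V^+)>2\eps+|u|\Delta^-$. By Lemma \ref{comp}(b) and symmetry,
$$(v+2)\Delta^+\le2\eps+|u|\Delta^-,\qquad(u+2)\Delta^-\le2\eps+|v|\Delta^+.$$
By (\ref{uv}) these bound $\Delta^\pm$, and hence $\Delta$, by $C(u,v)\eps$. Choosing first $\delta$ and then $h$ small gives $\Delta\le\Delta/2$. So $\Delta=0$. $\Box$

\begin{Lemma}\label{limit}
Suppose $\rho_n\to\rho$ in $\M(m,M)$, $W^n$ solves (\ref{eq}) for $\rho_n$, and $W^n\to W$ in law. Then $W$ solves (\ref{eq}) for $\rho$.
\end{Lemma}
{\bf Proof.} Equation (\ref{eq}) expresses $B_t$ as a functional of $\rho$ and $W|_{[0,t]}$. By (V1) and Lemma \ref{comp}(b), this functional is jointly continuous. So in the limit $B_t-B_s$ is still centered Gaussian with variance $t-s$, and independent of $W|_{[0,s]}$. $\Box$

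\section{Boundary Estimate and Tightness}\label{bdry}
The next proof follows the conformal radius of a boundary point, as in \cite{Law15}. An extra term absorbs the push from the opposite half line.

\begin{Lemma}\label{one}
There are $C,\gamma>0$ depending only on $\kappa,m,M$ with the following property. If a solution for $\rho\in\M(m,M)$ has trace $\eta$, then for $x\ne0$ and $\eps>0$,
$${\bf P}\big(\dist(x,\eta)\le\eps|x|\big)\le C\eps^\gamma,\qquad \EE\big[(\log D(x;\eta))^2\big]\le C.$$
\end{Lemma}
{\bf Proof.} The second bound follows from the first and (\ref{koebe}). By scaling and symmetry we take $x=1$. Let $T$ be the first time that $r_t\ge1$. For $t<T$ put
$$X=g_t(1)-W_t,\qquad Y^\pm=g_t(1)-V_t^\pm,\qquad\Upsilon=\frac{Y^+}{g_t'(1)},\qquad\theta=\frac{Y^+}X,\qquad\zeta=\frac X{Y^-}.$$
Then $\theta,\zeta\in(0,1]$, and both are less than $1$ at almost every time. By (\ref{system}),
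$$d\log Y^+=\frac{-2}{1-\theta}\frac{dt}{X^2},\qquad d\log\Upsilon=\frac{-2\theta}{1-\theta}\frac{dt}{X^2},\qquad d\log Y^-=\frac{2\zeta}{1-\zeta}\frac{dt}{X^2}.$$
For an It\^o process $\Phi$, let ${\cal A}\Phi$ be its drift multiplied by $X^2$. In (\ref{drift}) we have $f^+\ge m$ and $f^-\le M$. So for $p>0$,
$${\cal A}X^{-p}\le pX^{-p}\Big(\frac{\kappa(p+1)}2-2-\frac m{1-\theta}+\frac{M\zeta}{1-\zeta}\Big).$$
Set
$$\mu=\min\{1,\,m+2,\,m+4-\kappa/2\}>0,\qquad p=\min\{1,\mu/(2\kappa)\},\qquad\gamma=p\mu/8,$$
and define $\Phi_1=\Upsilon^{-\gamma}\theta^p$ and $\Phi_2=\Upsilon^{-\gamma}(Y^+/Y^-)^p=\Phi_1\zeta^p$. Considering $\kappa\le4$ and $\kappa>4$ separately, we see that
$$\frac\kappa2-2-\frac{m+2}{1-\theta}\le-\frac\mu{1-\theta}.$$
Together with $2\gamma=p\mu/4$ and $\kappa p/2\le\mu/4$, this gives
$${\cal A}\Phi_1\le p\Phi_1\Big(-\frac\mu{2(1-\theta)}+\frac{M\zeta}{1-\zeta}\Big),\qquad{\cal A}\Phi_2\le-2p\,\Phi_1\zeta^p\frac\zeta{1-\zeta}.$$
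Choose $\zeta_0\in(0,1)$ with $M\zeta_0/(1-\zeta_0)\le\mu/4$, and let $A=M\zeta_0^{-p}/2$. Both for $\zeta\le\zeta_0$ and for $\zeta>\zeta_0$ we get
$${\cal A}(\Phi_1+A\Phi_2)\le-\frac{2\gamma\Phi_1}{1-\theta}\le-\frac{2\gamma\theta\Upsilon^{-\gamma}}{1-\theta}=-{\cal A}\Upsilon^{-\gamma}.$$
So $\Upsilon^{-\gamma}+\Phi_1+A\Phi_2$ is a positive local supermartingale on $[0,T)$, started at $2+A$. Thus $\EE[\Upsilon_{T-}^{-\gamma}]\le2+A$.

The number $4\Upsilon_t$ is the conformal radius at $1$ of the complement of $K_t$, its mirror image, and $(-\infty,r_t]$. By Koebe's theorem, $\dist(1,\eta([0,T)))\ge\Upsilon_{T-}$. If $T<\infty$, the half disc of radius $\Upsilon_{T-}$ about $1$ lies in $K_T$, so the curve does not enter it later. Hence $\dist(1,\eta)\ge\Upsilon_{T-}$, and Markov's inequality finishes the proof. $\Box$

\vskip3mm
We use the following theorem from \cite[Theorem 1.5, Corollary 1.7, Proposition 2.6]{KS}. It applies also to non-simple Loewner traces, as explained with Theorem 1.10 there.

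\begin{Proposition}\label{ks}
Consider a family of random traces from $0$ to $\infty$. Suppose there is $L<\infty$ such that the following holds for each trace and each stopping time $\tau$. If a quadrilateral in $\HH\sem K_\tau$ has two opposite sides on the boundary, has modulus at least $L$, and does not separate the tip from $\infty$, then it is crossed after $\tau$ with conditional probability at most $1/2$. Then the pairs $(\eta,W)$ are tight, and in every limit $\eta$ is a trace from $0$ to $\infty$ driven by $W$.
\end{Proposition}

\begin{Lemma}\label{tight}
Let $\kappa<8$ and $m_\kappa<m\le0$. The pairs $(\eta,W)$ for finitely supported $\rho\in\M(m,M)$ are tight. If $\rho_n\to\rho$, then in every limit $W$ solves (\ref{eq}) for $\rho$ and has trace $\eta$, which runs from $0$ to $\infty$.
\end{Lemma}
{\bf Proof.} Since $m\le0$, we have $\rho_\tau\in\M(m,M)$. So it suffices to check the condition of Proposition \ref{ks} at $\tau=0$, uniformly over the class.

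Consider a quadrilateral as in the proposition. One of its two sides inside $\HH$ is a crosscut $S$ that has both ends on one half line, and that the quadrilateral separates from the other half line. So the extremal distance between $S$ and that other half line is at least $L$. By reflection and Teichm\"uller's modulus estimate, $S\subset\{|z-x|\le\delta|x|\}$, where $x$ is an end of $S$ and $\delta\to0$ as $L\to\infty$. A crossing must hit $S$, so Lemma \ref{one} gives the condition. The limit solves (\ref{eq}) by Lemma \ref{limit}. $\Box$

\section{The Case $\kappa<8$}\label{small}
In this section $\kappa<8$ and $m_\kappa<m\le0$. Applying Lemma \ref{tight} to $\pi_n\rho$, we get a solution with a trace for every admissible $\rho$. When (\ref{uv}) holds, its law is unique and we call it $P_\rho$. In particular, for any solution and any $t>0$, the law $P_{\rho_t}$ is defined and describes $W_{t+\cdot}-W_t$ given the past. A trace and its driving function determine each other measurably, and we use the same symbol for their laws.

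\begin{Lemma}\label{contig}
For $\eps>0$ there is $C_\eps=C_\eps(\kappa,m,M)$ such that for finitely supported $\rho\in\M(m,M)$ and Borel $f$ with $0\le f\le1$,
$$P_\rho[f]\le\eps+C_\eps Q_\rho[f],\qquad Q_\rho[f]\le\eps+C_\eps P_\rho[f].$$
Also $|\log Z(\rho)|$ is bounded uniformly over these $\rho$.
\end{Lemma}
{\bf Proof.} We may assume $\eps\le1/2$. By Lemma \ref{one} for $\rho$ and $\ha\rho$, the mean of $|\Lambda_\rho|$ is uniformly bounded under both laws. So for some $L$, the event $\{|\Lambda_\rho|\le L\}$ has probability at least $1-\eps$ under both. Proposition \ref{finite}(b) then gives $e^{-L}/2\le Z(\rho)\le2e^L$. On this event the density and its inverse are at most $2e^{2L}$. $\Box$

\begin{Lemma}\label{unique}
For every admissible $\rho$, the solution of (\ref{eq}) is unique in law.
\end{Lemma}
{\bf Proof.} Let $\rho\in\M(m,M)$. In the first two steps we assume that $F=0$ outside $[-1,1]$.

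{\it Step 1. All solution laws are equivalent.} The measure $\ha\rho$ vanishes near $0^\pm$, so it satisfies (\ref{uv}), and $Q_\rho$ is defined. If finitely supported $\sigma_n\in\M(m,M)$ converge to $\rho$, then $Q_{\sigma_n}\to Q_\rho$ by Lemmas \ref{tight} and \ref{path}. So by Lemma \ref{contig}, every limit point $P$ of $(P_{\sigma_n})$ satisfies, for all $\eps>0$,
\begin{equation}\label{equiv}
P[f]\le\eps+C_\eps Q_\rho[f],\qquad Q_\rho[f]\le\eps+C_\eps P[f].
\end{equation}
This holds first for continuous $f$ with values in $[0,1]$, and then for Borel $f$ by approximation.

Now let $W$ be any solution. We have $\rho_t\in\M(m,M)$, and $\rho_t\to\rho$ as $t\downarrow0$. Each $P_{\rho_t}$ is a limit of laws with finitely supported force measures in $\M(m,M)$. So the laws $P_{\rho_t}$ are tight, and by a diagonal argument their limit points as $t\downarrow 0$ satisfy (\ref{equiv}). For a bounded continuous function $f$ of the driving function,
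$$\EE[f(W)]=\lim_{t\downarrow0}\EE[f(W_{t+\cdot}-W_t)]=\lim_{t\downarrow0}\EE\big[P_{\rho_t}[f]\big].$$
By Fatou's lemma in both directions, the law of $W$ satisfies (\ref{equiv}). Hence it is equivalent to $Q_\rho$.

{\it Step 2. They are equal.} Work on the canonical space of $W$, with filtration $(\F_t)$. Let $P$ be a solution law, and let $E\in\F_{0+}$ have $P(E)>0$. Since $B$ is independent of $\F_{0+}$, the measure $P(\cdot\,|E)$ is also a solution law. By Step 1, $P(E)=1$. So $\F_{0+}$ is trivial.

Let $P'$ be another solution law. For each $t>0$, $P$ and $P'$ have the same conditional law given $\F_t$. So $dP'/dP$ has an $\F_t$-measurable version for each $t>0$. It is therefore constant, and $P'=P$.

{\it Step 3. General $\rho$.} Let $\rho'$ have weight function $F1_{(-1,1)}$. Let $\tau>0$ be the minimum of $1$ and the first time that $|V_t(1)-W_t|$ or $|V_t(-1)-W_t|$ equals $1/2$. Up to $\tau$, the drifts for $\rho$ and $\rho'$ differ by a bounded functional of $W$. By Girsanov's theorem, weighting a solution for $\rho$ by an explicit positive functional of $W|_{[0,\tau]}$ gives a solution for $\rho'$ up to $\tau$. It can be continued after $\tau$ by $P_{\rho'_\tau}$. So Step 2 determines the law of $W|_{[0,\tau]}$, and Lemma \ref{path} determines the rest. $\Box$

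\vskip3mm
Lemmas \ref{tight} and \ref{unique} and a diagonal argument show that $P_\rho$ is continuous on $\M(m,M)$. Hence so is $Q_\rho$. The next lemma completes the proof of Theorem \ref{exist} for $\kappa<8$.

\begin{Lemma}\label{simple}
Let $\kappa\le4$ and let $\rho$ be admissible. Then $\eta$ is almost surely simple. If $F\ge\kappa/2-2$ on the right half line, then $\eta$ almost surely avoids $(0,\infty)$.
\end{Lemma}
{\bf Proof.} After a rational time $q$, and until one of $X^\pm$ vanishes, the drift is locally bounded. During this period $g_q(\eta(q+\cdot))-W_q$ is locally absolutely continuous with respect to SLE$_\kappa$. So it is simple and stays in $\HH$ (\cite{RS}). Therefore $\eta(s)\notin\eta([0,s))$ whenever $X_s^+$ and $X_s^-$ are both positive.

Suppose $X^+_s=0$ and $\eta(s)=\eta(s')$ with $s'<s$. Then $\eta(s)=r_s$, so $r_t$ is constant on $[s',s]$. Pick a rational $q\in(s',s)$ with $X^+_q>0$. At time $s$, the rightmost point of the hull grown after $q$ is exactly $X^+_q$. So the trace for $\rho_q$ hits the point $X_q^+$. By Lemma \ref{one} this has probability zero. The case $X^-_s=0$ is symmetric.

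For the second claim, (\ref{drift}) shows that the drift of $\log X^+$ is
$$\frac{2+f^+-\kappa/2}{(X^+)^2}-\frac{f^-}{X^+X^-}\ge-\frac M{X^+X^-}.$$
The right side is integrable on compact subsets of $(0,\infty)$, by Lemma \ref{comp}(a) and (V1). Suppose $X^+$ is positive at a rational time and vanishes later. Then the local martingale part of $\log X^+$ tends to $-\infty$ at the first such zero, which is almost surely impossible. Since $X^+>0$ on a dense open set, $X_t^+>0$ for all $t>0$. So no point of $(0,\infty)$ is swallowed. $\Box$

\begin{Lemma}\label{ident}
For every admissible $\rho$, we have $Q_\rho=Z(\rho)^{-1}e^{\Lambda_\rho}P_\rho$, where $Z(\rho)=\lim_nZ(\pi_n\rho)\in(0,\infty)$.
\end{Lemma}
{\bf Proof.} Let $\rho_n=\pi_n\rho$ and $\Lambda_n=\Lambda_{\rho_n}$. Couple $\eta^n\sim P_{\rho_n}$ and $\eta\sim P_\rho$ so that $\eta^n\to\eta$ almost surely. For fixed $x\ne0$, Lemma \ref{one} shows that $x\notin\eta$ almost surely. So $\log D(\pi_nx;\eta^n)\to\log D(x;\eta)$ almost surely. By the same lemma these variables are bounded in $L^2$, uniformly in $n$ and $x$. Integrating against $\rho(dx)$, we get $\Lambda_n(\eta^n)\to\Lambda_\rho(\eta)$ in $L^1$. The same argument applies to $Q_{\rho_n}$ and $Q_\rho$.

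Let $f\ge0$ be bounded and continuous, and let $\chi\ge 0$ be continuous on $\R$ with compact support. By Proposition \ref{finite}(b),
$$Q_{\rho_n}[f\chi(\Lambda_n)]=Z(\rho_n)^{-1}P_{\rho_n}[f\chi(\Lambda_n)e^{\Lambda_n}].$$
By Lemma \ref{contig}, any subsequence of $Z(\rho_n)$ has a further subsequence with a limit $Z\in(0,\infty)$. Pass to the limit along it, and then let $\chi\uparrow1$. We get $Q_\rho[f]=Z^{-1}P_\rho[fe^{\Lambda_\rho}]$. Taking $f=1$ shows that $Z$ does not depend on the subsequence. $\Box$

\section{The Normalizing Constant}\label{const}
We continue to assume $\kappa<8$.

\begin{Lemma}\label{ends}
$Z(\rho)$ depends only on $\kappa$ and the four end values.
\end{Lemma}
{\bf Proof.} By Lemma \ref{ident}, it suffices to compare finitely supported $\rho,\rho'$ with the same end values. Their weight functions agree outside a compact subset of $\R\sem\{0\}$. We pass from one to the other by changing the weight function on one short interval at a time, within a fixed class $\M(m,M)$. So we may assume that $\rho'=\rho+\sigma$, where $\sigma$ has total mass zero and is supported in $I=[x,(1+\delta)x]$ with $x>0$. By Lemma \ref{one}, we may take $\delta$ so small that $E=\{\eta\cap I=\emptyset\}$ has positive probability for every force measure in the class.

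We compare $P_{\rho'}$ with $P_\rho$ using the local martingale of Schramm and Wilson (\cite{SW}). Let $T$ be the first time that $r_t\ge x$, and let $\nu=\rho+\sigma/2$. For $t<T$ and $z\in I$, put
$$s_t=\int\frac{\sigma(dz)}{g_t(z)-W_t},\qquad L_t(z,y)=\log\Big|\frac{g_t(z)-V_t(y)}{z-y}\Big|,$$
with $L_t(z,z)=\log g_t'(z)$. Define
$$\log N_t=\frac1\kappa\int\log(g_t-W_t)\,d\sigma-\frac c2\int\log g_t'\,d\sigma+\frac1{2\kappa}\iint L_t(z,y)\,\sigma(dz)\nu(dy).$$
We have $\pa_tL_t(z,y)=-2/((g_t(z)-W_t)(V_t(y)-W_t))$. So under $P_\rho$, It\^o's formula gives
$$d\log N_t=-\frac{s_t}{\sqrt\kappa}\,dB_t-\frac{s_t^2}{2\kappa}\,dt.$$
Weighting by $N$ changes the drift from $b_t$ to $b_t-s_t$, which is the drift for $\rho'$.

We now find the limit of $N_t$ on $E$. Let $(a,a')$ be the component of $\R\sem\eta$ that contains $I$. Let $\psi$ be the map from Section \ref{prelim}, with $\psi(x)=1$. For $t$ near $T$ we have $r_t=a$. By the kernel theorem,
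$$\psi_t:=\frac{g_t-V_t^+}{g_t(x)-V_t^+}\longrightarrow\psi\qquad(t\uparrow T),$$
locally uniformly on $(a,a')$ and on the adjacent component of $\HH\sem\eta$. It follows that $\psi_t(y)\to+\infty$ for $y\ge a'$.

A Brownian motion from a fixed point of that component can reach the left side of $\eta([0,t])$ or the negative axis only by meeting $\eta([t,T])$. The spherical diameter of this piece tends to $0$. So by the Beurling estimate, the image of the tip under $\psi_t$ tends to $-\infty$. The same then holds for the images of all $y\le0^-$.

Since $\sigma$ has mass zero, terms that do not depend on $z$ may be dropped from the integrands. Thus $N_t/N_0\to n(\eta)$, where
\begin{equation}\label{n}
\log n=-\frac1\kappa\int\log z\,\sigma(dz)-\frac c2\int\log\psi'\,d\sigma+\frac1{2\kappa}\iint L(z,y)\,\sigma(dz)\nu(dy)
\end{equation}
and
$$L(z,y)=-\log|z-y|+\begin{cases}\log\psi(z),&0^+\le y\le a,\\ \log|\psi(z)-\psi(y)|,&a<y<a',\\0,&\mbox{otherwise.}\end{cases}$$
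The same convergence shows that $\int_0^Ts_t^2\,dt=-\frac12\lim_{t\uparrow T}\iint L_t\,d\sigma\,d\sigma$ is finite for every trace in $E$. If $T<\infty$, then $\rho_T=\rho'_T$ on $E$. So Girsanov's theorem gives $P_{\rho'}=nP_\rho$ on $E$.

Apply this to $\ha\rho$ and $\ha{\rho'}$. We get $Q_{\rho'}=\ha nQ_\rho$ on $E$, where $\ha n$ is (\ref{n}) computed for $\Rev\eta$. To compare $\ha n$ with $n$, add atoms to $\nu$ at $\pm\infty$ so that each half line has mass zero, and set $L(z,\pm\infty)=0$. Then reversal replaces $\sigma$, $\nu$ and $\psi$ by $-J_*\sigma$, $-J_*\nu$ and $1/\psi(1/\cdot)$.

The first term of (\ref{n}) does not change. Up to terms free of $z$, the kernel $L(z,y)$ changes by $\log z-\log\psi(z)$ for all $y$ on the right half line, and by $\log z$ for all $y$ on the left. So the third term does not change either. The second term becomes $\frac c2\int\log(z^2\psi'/\psi^2)\,d\sigma$. Hence
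$$\ha n/n=\exp\Big(c\int\log\frac{z\psi'(z)}{\psi(z)}\,\sigma(dz)\Big)=e^{\Lambda_{\rho'}-\Lambda_\rho}.$$
So on $E$ we have $Q_{\rho'}=Z(\rho)^{-1}e^{\Lambda_{\rho'}}P_{\rho'}$. Therefore $Z(\rho')=Z(\rho)$. $\Box$

\vskip3mm
\no{\bf Proof of Theorem \ref{main} for $\kappa<8$.} It remains to compute $Z=Z(\rho)$. Let $(u(s),v(s))$ move linearly from $(F(0^-),F(0^+))$ to $(F(-\infty),F(+\infty))$ as $s$ goes from $0$ to $1$, and be constant for $s\le0$ and for $s\ge1$. For $L>0$, let $\rho^L$ have weight function $u(\log|x|/L)$ for $x<0$ and $v(\log x/L)$ for $x>0$. All the $\rho^L$ lie in one class $\M(m,M)$, and $Z(\rho^L)=Z$ by Lemma \ref{ends}. Write $\Lambda=\Lambda_{\rho^L}$. Since $Z=P_{\rho^L}[e^\Lambda]$ and $1/Z=Q_{\rho^L}[e^{-\Lambda}]$, Jensen's inequality gives
\begin{equation}\label{jensen}
P_{\rho^L}[\Lambda]\le\log Z\le Q_{\rho^L}[\Lambda].
\end{equation}
Here
$$\Lambda=c\int_0^1\big(u'(s)\log D(-e^{Ls};\eta)+v'(s)\log D(e^{Ls};\eta)\big)\,ds.$$
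Fix $s$ and rescale by $e^{-Ls}$. As $L\to\infty$, the force measure converges to $u(s)\delta_{0^-}+v(s)\delta_{0^+}$, for which $P=Q$ by Lemma \ref{ident}. By the continuity of $P$ and $Q$, and the $L^2$ bound in Lemma \ref{one}, the means of $\log D(\pm e^{Ls};\eta)$ converge under both laws to the means in Proposition \ref{ahs}. So by dominated convergence, both sides of (\ref{jensen}) tend to
$$\int_0^1\frac d{ds}\log G_\kappa(u(s),v(s))\,ds=\log\frac{G_\kappa(F(-\infty),F(+\infty))}{G_\kappa(F(0^-),F(0^+))}.\quad\Box$$

\section{The Case $\kappa\ge8$}\label{large}
Let $\kappa\ge8$, $k=16/\kappa\le2$, and let $\rho$ be admissible. Then $\inf F>\kappa/2-4\ge0$. We write $P^k_F$ and $Q^k_F$ for the laws with parameter $k$ and weight function $F$. Consider the following construction.
\begin{enumerate}
\item Let $F_1=k-4+kF/4$ on the left half line and $F_1=k/2-2+kF/4$ on the right. Sample $\alpha_1$ from $Q^k_{F_1}$. By Lemma \ref{simple}, $\alpha_1$ is simple and avoids $(0,\infty)$. Let $\psi$ map the domain to its right onto $\HH$, fixing $0$, $1$ and $\infty$.
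\item Let $F_2=-k/2$ on the left half line and $F_2=k-4+k(F\circ\psi^{-1})/4$ on the right. Given $\alpha_1$, sample $\alpha_2$ so that $\psi(\alpha_2)$ has law $Q^k_{F_2}$. Since $-k/2\ge k/2-2$, Lemma \ref{simple} shows that $\alpha_2$ is simple and meets $\alpha_1$ only at $0$ and $\infty$.
\item Let $\Omega$ be the Jordan domain between $\alpha_1$ and $\alpha_2$. Given $\Omega$, let $\eta$ be an SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ in $\Omega$ from $0$ to $\infty$.
\end{enumerate}
Both $F_1$ and $F_2$ are admissible for $k$. Call the resulting law of $\eta$ $\til P_\rho$.

\begin{Proposition}\label{dual}
(a) If $\rho$ is finitely supported, then $\til P_\rho=P_\rho$.

(b) The reversal of SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ is an ordinary SLE$_\kappa$. In particular $\eta$ fills $\lin\Omega$.
\end{Proposition}
{\bf Proof.} Part (a) is SLE duality (\cite{Zd,Dub}) in the form of \cite[Theorem 1.4, Section 7.1, Proposition 7.30]{IG1}. The curves $\alpha_1$ and $\alpha_2$ are the flow lines from $\infty$ to $0$ that bound the counterflow line $\eta$. Part (b) is \cite[Theorem 1.19]{IG4} for $\kappa>8$, and follows from \cite{LSW} for $\kappa=8$. $\Box$

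\vskip3mm
\no{\bf Proof of Theorem \ref{exist} for $\kappa\ge8$.} Since $F(0^\pm)>0$, Lemma \ref{path} gives uniqueness.

We next show that $\til P_\rho$ is continuous on $\M(m,M)$. We use Rad\'o's theorem (\cite[Theorem 2.11]{Pom}): if Jordan curves converge uniformly to a Jordan curve, then the normalized Riemann maps converge uniformly on the closed disc. Let $\rho_n\to\rho$. By the case $k<8$, we may couple so that $\alpha^n_1\to\alpha_1$. Then $\psi_n^{-1}\to\psi^{-1}$ uniformly in the spherical metric, and the force measures in the second step converge. So we may also arrange that $\alpha^n_2\to\alpha_2$. Finally, map one SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ in $\HH$ into all the domains $\Omega_n$ and $\Omega$. Rad\'o's theorem gives $\eta^n\to\eta$.

Now take $\rho_n=\pi_n\rho$, and let $W^n$ drive $\eta^n$. We claim that $(W^n)$ is tight. Consider any solution with $0\le F\le M$, and let $S=(X^+)^2+(X^-)^2$. By (\ref{drift}), the drift of $S$ is
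$$8+2\kappa+2\Big(f^++f^--f^+\frac{X^-}{X^+}-f^-\frac{X^+}{X^-}\Big)\le8+2\kappa+4M,$$
and $d\langle S\rangle\le4\kappa S\,dt$. So $\EE[S_t^2]\le Ct^2$. By (V1), $|W_t|\le X^+_t+X^-_t$, so $\EE[W_t^4]\le Ct^2$. The weight function at a later time again takes values in $[0,M]$. Hence $\EE[|W^n_t-W^n_s|^4]\le C(t-s)^2$, and the claim follows from Kolmogorov's criterion.

Along a subsequence, couple so that $(\eta^n,W^n)\to(\eta,W)$ almost surely. Then $\eta$ has law $\til P_\rho$, and $W$ solves (\ref{eq}) by Lemma \ref{limit}. Parametrize the curves by $[0,1]$ so that they converge uniformly and $\eta$ is not constant on any interval. For $s<1$, let $K(s)$ be the hull generated by $\eta([0,s])$, and let $2t(s)$ be its half-plane capacity. The hulls generated by $\eta^n([0,s])$ converge to $K(s)$ in the Carath\'eodory sense, and their capacities converge. Since $W^n\to W$, we conclude that $K(s)$ is the hull driven by $W$ at time $t(s)$.

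The function $t(s)$ is continuous. It is strictly increasing, because right after any time $s$ the curve enters the unbounded component of $\Omega\sem\eta([0,s])$, which lies in $\HH\sem K(s)$. It tends to $\infty$, because $\eta$ is unbounded. So $\eta$ is the trace driven by $W$, and $P_\rho=\til P_\rho$. $\Box$

\vskip3mm
\no{\bf Proof of Theorem \ref{main} for $\kappa\ge8$.} Apply the construction to $\ha\rho$, and then apply $\Rev$. We find that under $Q_\rho$, the curve $\alpha_1$ has law $P^k_{F_1}$, and given $\alpha_1$, the curve $\psi(\alpha_2)$ has law $P^k_{F_2}$. By Proposition \ref{dual}(b), given both, $\eta$ is an ordinary SLE$_\kappa$ in $\Omega$. For $\kappa=8$ this is the same conditional law as under $P_\rho$. So it remains to compare the two laws of $(\alpha_1,\alpha_2)$.

We use Theorem \ref{main} for $k$ twice. Let $Z_1$ and $Z_2$ be the constants for $F_1$ and $F_2$. The end values of $F_2$ do not depend on $\alpha_1$, so $Z_2$ is deterministic. Away from the origin, the two force measures are $\frac k4\rho$ and $\frac k4\psi_*(\rho|_{(0,\infty)})$. We have $\frac{k-4}{2k}\cdot\frac k4=-c$, and
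$$D(\psi(x);\psi(\alpha_2))=D(x;\alpha_2)/D(x;\alpha_1),\qquad x>0.$$
So the density of the law of $(\alpha_1,\alpha_2)$ under $Q_\rho$ with respect to its law under $P_\rho$ is
$$Z_1Z_2\exp\Big(c\int_{\R\sem\{0\}}\log D(x;\alpha_1)\,\rho(dx)+c\int_{(0,\infty)}\log\frac{D(x;\alpha_2)}{D(x;\alpha_1)}\,\rho(dx)\Big).$$
This equals $Z_1Z_2e^{\Lambda_\rho(\eta)}$, because $D(x;\eta)$ is $D(x;\alpha_1)$ for $x<0$ and $D(x;\alpha_2)$ for $x>0$.

Finally, $\Gamma_b=\Gamma_{1/b}$ gives $h_k(k-4+kw/4)=1/h_\kappa(w)$ for $w>m_\kappa$. Therefore
$$G_k\Big(k-4+\frac{ku}4,\ \frac k2-2+\frac{kv}4\Big)\,G_k\Big(-\frac k2,\ k-4+\frac{kv}4\Big)=\frac{h_k(-k/2)}{G_\kappa(u,v)}.$$
Taking $(u,v)$ to be the two pairs of end values, we get
$$Z_1Z_2=\frac{G_\kappa(F(0^-),F(0^+))}{G_\kappa(F(-\infty),F(+\infty))}.$$
This proves (\ref{formula}). $\Box$

\end{document}
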